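\documentclass[a4paper, 11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GLZ}{\mathrm{GL}(2,\mathbb{Z})}
\newcommand{\GLQ}{\mathrm{GL}(2,\mathbb{Q})}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{step}[lemma]{Step}
\newtheorem{example}[lemma]{Example}

\title{\sffamily\bfseries Binary forms with the same value set.\\ A short proof for all automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
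\maketitle

\begin{abstract}
Let $F$ and $G$ be rational binary forms of degree $d \geq 3$ with non-zero discriminant. Fouvry and Koymans determined when $F(\Z^2) = G(\Z^2)$, by a long and computer-assisted argument when the automorphism group is ${\bf D}_3$ or ${\bf D}_6$. We give a short proof, by hand, which is the same for every automorphism group.
\end{abstract}

\section{Introduction}
We return to the question, settled by Fouvry and Koymans in \cite{FK1, FK2, FK3}, of how far a binary form is determined by the values it takes on $\Z^2$. We keep their notation. Fix an integer $d \geq 3$. The binary forms of degree $d$ with non-zero discriminant and coefficients in $\Q$ (resp.\ $\Z$) make up the set $\Bin(d, \Q)$ (resp.\ $\Bin(d, \Z)$). Matrices act on column vectors, and $(F \circ \gamma)(x) := F(\gamma x)$. We write
$$
F \sim_{\GLZ} G \ \text{ if } G = F \circ \gamma \text{ for some } \gamma \in \GLZ, \qquad F \sim_{\rm val} G \ \text{ if } F(\Z^2) = G(\Z^2).
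$$
The corresponding classes in $\Bin(d, \Q)$ are $[F]_{\GLZ} \subseteq [F]_{\rm val}$, and $F$ is called {\it extraordinary} when this inclusion is strict.

Whether this happens is governed by the finite group
$$
\Aut(F, \Q) := \{\sigma \in \GLQ : F \circ \sigma = F\},
$$
which is conjugate to one of ten cyclic or dihedral groups \cite[Table 1]{SX}. Seven of them are handled in \cite{FK1}, and ${\bf D}_4$ in \cite{FK2}. The hardest two, the dihedral groups ${\bf D}_3$ and ${\bf D}_6$ of orders $6$ and $12$, are the subject of \cite{FK3}. The results below are all due to Fouvry and Koymans, and our contribution is the proof. It makes no use of the list of groups, so we state the results with no hypothesis on $\Aut(F, \Q)$. We begin with a test for being extraordinary.

\begin{corollary}
\label{cor:test}
A form $F \in \Bin(d, \Q)$ is extraordinary if and only if it has an automorphism $\sigma \in \Aut(F, \Q)$ of order $3$ such that $2\sigma$ has integer entries.
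\end{corollary}

Since $\sigma$ has trace $-1$ and determinant $1$, the integrality of $2\sigma$ amounts to the four patterns of integers and half-integers listed in \cite[Corollary 1.1]{FK3}.

\begin{example}
For an integer $n \geq 1$, the automorphism group of $XY(nX + Y)$ is conjugate to ${\bf D}_3$. Its elements of order $3$ are
$$
\sigma = \begin{pmatrix} 0 & 1/n \\ -n & -1 \end{pmatrix} \quad \text{and} \quad \sigma^2 = -{\rm id} - \sigma.
$$
So this form is extraordinary for $n = 1$ and $n = 2$, and for no other $n$.
\end{example}

The next result lists the forms sharing a given value set. Put $G^\dag(X, Y) := G(2X, Y)$.

\begin{corollary}
\label{cor:classes}
A form $F \in \Bin(d, \Q)$ is extraordinary if and only if some $G \in [F]_{\rm val}$ satisfies
\begin{equation}
\label{star}
3 \mid \vert \Aut(G, \Q) \vert \quad \textup{and} \quad \{\sigma \in \Aut(G, \Q) : \sigma^3 = {\rm id}\} \subseteq \GLZ.
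\end{equation}
For such a $G$, the class $[F]_{\rm val}$ is the disjoint union of $[G]_{\GLZ}$ and $[G^\dag]_{\GLZ}$.
\end{corollary}

Both corollaries follow quickly from the main theorem. For the groups ${\bf D}_3$ and ${\bf D}_6$, it is \cite[Theorem 1.4]{FK3}.

\begin{theorem}
\label{main}
Let $d \geq 3$, and let $F_1, F_2 \in \Bin(d, \Q)$ satisfy
$$
F_1 \sim_{\rm val} F_2 \quad \textup{and} \quad F_1 \not\sim_{\GLZ} F_2.
$$
Then one can choose $G_1 \in [F_1]_{\GLZ}$ and $G_2 \in [F_2]_{\GLZ}$ so that one of the following holds:
\begin{enumerate}
\item $G_2 = G_1^\dag$, and $G_1$ satisfies \eqref{star};
\item $G_1 = G_2^\dag$, and $G_2$ satisfies \eqref{star}.
\end{enumerate}
\end{theorem}

We quote only two results in the proof, both of them general counting estimates: Heath-Brown's bound for rational points on a non-singular surface, and a consequence of Roth's theorem on large solutions of Thue inequalities (Lemmas \ref{HB} and \ref{cusp}). No statement of \cite{FK1, FK2, FK3} is assumed.

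\section{From Theorem \ref{main} to its corollaries}
A rational $2 \times 2$ matrix $\sigma$ of order $3$ has the two primitive cube roots of unity as its eigenvalues. Hence $\det \sigma = 1$ and ${\rm id} + \sigma + \sigma^2 = 0$. We also recall the formulas
\begin{equation}
\label{formulas}
\Aut(G \circ \gamma, \Q) = \gamma^{-1} \Aut(G, \Q) \gamma, \qquad \disc(G \circ \gamma) = (\det \gamma)^{d(d - 1)} \disc G.
\end{equation}
The following construction of extraordinary forms is essentially that of \cite[\S 3]{FK1}.

\begin{lemma}
\label{easy}
Let $G \in \Bin(d, \Q)$ have an automorphism $\sigma \in \GLZ$ of order $3$, and let $\gamma$ be an integer matrix with $\det \gamma = \pm 2$. Then $G \circ \gamma \sim_{\rm val} G$ and $G \circ \gamma \not\sim_{\GLZ} G$.
\end{lemma}

\begin{proof}
For $x \in \Z^2$, the vectors $x$, $\sigma x$, $\sigma^2 x$ have sum zero, so one of them lies in the subgroup $\gamma \Z^2$ of index $2$. As $G$ has the same value at all three, we get $G(\gamma \Z^2) = G(\Z^2)$. The two forms are inequivalent because their discriminants differ.
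\end{proof}

\subsection{Proof of Corollary \ref{cor:classes}}
If $F$ is extraordinary, Theorem \ref{main} provides $G$. Conversely, let $G \in [F]_{\rm val}$ satisfy \eqref{star}. By Lemma \ref{easy}, $G$ and $G^\dag$ are inequivalent members of $[F]_{\rm val}$, so $F$ is extraordinary. By Theorem \ref{main} and \eqref{formulas}, the values of $\log_2 \vert \disc \vert$ at any two inequivalent members of $[F]_{\rm val}$ are at distance exactly $d(d - 1)$. Three real numbers cannot be pairwise at this distance, so there is no third class. \qed

\subsection{Proof of Corollary \ref{cor:test}}
If $F$ is extraordinary, Corollary \ref{cor:classes} gives $F = G \circ \gamma$, where $G$ has an integral automorphism $\sigma_0$ of order $3$ and $\gamma$ is an integer matrix with $\vert \det \gamma \vert \in \{1, 2\}$. Since $2\gamma^{-1}$ is integral, $\sigma = \gamma^{-1} \sigma_0 \gamma$ has the required property.

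Conversely, let $\sigma$ be as in the statement. The group $N = \Z^2 + \sigma \Z^2$ is stable under $\sigma$. The quotient $N/\Z^2$ is isomorphic to the image of the matrix $2\sigma$ modulo $2$, so it has order at most $2$, because $\det(2\sigma) = 4$. Write $N = \gamma^{-1} \Z^2$, so that $\gamma$ is integral and $\vert \det \gamma \vert \in \{1, 2\}$. The form $G = F \circ \gamma^{-1}$ has the integral automorphism $\gamma \sigma \gamma^{-1}$. By Lemma \ref{easy}, the inequivalent forms $G$ and $G^\dag$ both have the same value set as $G \circ \gamma = F$. \qed

\subsection{Overview of the proof of Theorem \ref{main}}
Like Fouvry and Koymans, we first convert the equality of value sets into a covering property (Proposition \ref{cover}; compare \cite[Proposition 2.5]{FK2}). The counting argument we use for this is modelled on the proof of \cite[Theorem 8]{HB}; see also \cite[\S 2]{SX} and, for two different forms, \cite{FW}.

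The difficulty in \cite{FK3} comes after this point. There one works in the coordinates of one of the two forms, in which the automorphisms have denominators. One obtains two coverings of $\Z^2$ by six lattices depending on six parameters. The parameters are restricted case by case, with the help of a computer-generated list of $54$ minimal coverings, Gr\"obner bases and exhaustive searches. Cremona and Koymans \cite{CK} have since developed a theory of lattice coverings from which that list can be recovered. We need neither the list nor the case analysis.

We view $F_1$ and $F_2$ as the restrictions of one form to two lattices. The covering property says that the translates of either lattice under the automorphism group have the same union. The main idea is to {\it take coordinates in the group generated by this union}. All automorphisms are then integral, and the two forms become $F(n_1X, Y)$ and $F(n_2X, Y)$. What remains is to compare two integers, and this is done by Lemma \ref{divides}.

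\section{Lattices, coverings and value sets}
\subsection{Lattices}
Here a {\it lattice} is a subgroup of finite index in $\Z^2$, and a vector of $\Z^2$ is {\it primitive} if its coordinates are coprime. For $n \geq 1$ we put
$$
\Lambda_n := \{(x_1, x_2) \in \Z^2 : x_1 \equiv 0 \bmod n\}.
$$
If $A$ is a group of matrices and $M \subseteq \Q^2$, then $AM$ denotes the {\it union} of the translates $\sigma M$ for $\sigma \in A$. The next two lemmas are classical. The first item below is also a basic tool in \cite[\S 3]{CK}.

\begin{lemma}
\label{basic}
Let $m, n \geq 1$ be integers.
\begin{enumerate}
\item[(i)] A primitive vector lies in exactly one lattice of index $n$. For $(0, 1)$, this lattice is $\Lambda_n$.
\item[(ii)] If $A$ is a subgroup of $\GLZ$, then $\{x \in \Z^2 : mx \in A\Lambda_n\} = A\Lambda_{n/\gcd(m, n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u$ is primitive, then $\Z^2/\Z u \simeq \Z$ has exactly one subgroup of index $n$. This gives (i). For (ii), let $\sigma \in A$ and let $t \in \Z$ be the first coordinate of $\sigma^{-1} x$. Then $n$ divides $mt$ if and only if $n/\gcd(m, n)$ divides $t$.
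\end{proof}

\begin{lemma}
\label{finite}
Let $A$ be a finite subgroup of $\GLZ$.
\begin{enumerate}
\item[(i)] There is a primitive vector $e$ whose orbit $Ae$ has at most three elements up to sign.
\item[(ii)] The group $A$ has at most one subgroup of order $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By averaging, choose a scalar product on $\mathbb R^2$ invariant under $A$. Let $e$ be a shortest non-zero vector of $\Z^2$. All vectors of $Ae$ are shortest, hence primitive, hence non-zero modulo $2$. If two of them satisfied $e' \equiv e'' \bmod 2$ and $e' \neq \pm e''$, then $(e' + e'')/2$ would be a shorter non-zero vector of $\Z^2$. This proves (i). An element of order $3$ is an isometry of determinant $1$, so it is the rotation through $\pm 2\pi/3$. This proves (ii).
\end{proof}

\subsection{Coverings}
The following lemma is all that we need to know about coverings of $\Z^2$.

\begin{lemma}
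\label{divides}
Let $A$ be a finite subgroup of $\GLZ$ and let $m, n \geq 1$. If $A\Lambda_m = A\Lambda_n$, then $n$ divides $2m$.
\end{lemma}

\begin{proof}
Put $r = n/\gcd(m, n)$. Since $m\Z^2 \subseteq \Lambda_m \subseteq A\Lambda_n$, Lemma \ref{basic}(ii) gives the covering
$$
\Z^2 = \bigcup_{\sigma \in A} \sigma \Lambda_r
$$
by lattices of index $r$. Take $e$ as in Lemma \ref{finite}(i). One of these lattices contains $e$, and $A$ permutes them transitively, so each of them contains a vector of $Ae$. By Lemma \ref{basic}(i), at most three of them are distinct. Therefore two of the four vectors
$$
(1, 0), \quad (0, 1), \quad (1, 1), \quad (1, -1)
$$
lie in the same lattice of index $r$. These two vectors generate a lattice of index $1$ or $2$. Hence $r \mid 2$, and so $n \mid 2m$.
\end{proof}

\subsection{From value sets to coverings}
In this subsection $\vert x \vert$ is the maximum norm, and implied constants may depend on the forms and on the other fixed data. Here are the two results that we quote.

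\begin{lemma}[{Heath-Brown \cite[Theorem 10]{HB}}]
\label{HB}
Let $\Phi$ be a non-singular form of degree $d \geq 3$ in four variables with integer coefficients, and let $\varepsilon > 0$. The number of primitive $z \in \Z^4$ with $\Phi(z) = 0$ and $\vert z \vert \leq T$ which lie on no line of the projective surface $\Phi = 0$ is $O(T^{4/3 + 16/(9d) + \varepsilon})$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 2.2]{SX}, following Heath-Brown}]
\label{cusp}
Let $d \geq 3$, $G \in \Bin(d, \Z)$ and $\theta > 1/d$. For $Z \geq 2$, the number of $y \in \Z^2$ with $0 < \vert G(y) \vert \leq Z$ and $\vert y \vert > Z^\theta$ is $O(Z^{1/d} \log Z + Z^{1 - (d - 2)\theta})$.
\end{lemma}

For $F, G \in \Bin(d, \Q)$ and $K \in \{\Q, \C\}$, put
$$
\Isom(G \to F, K) := \{\tau \in {\rm GL}(2, K) : G \circ \tau = F\}.
$$
This set is finite. Indeed, $\tau$ induces a bijection from the $d \geq 3$ zeros of $F$ in $\mathbb P^1(\C)$ to those of $G$. This bijection determines $\tau$ up to a scalar, and the equation $G \circ \tau = F$ leaves at most $d$ choices for the scalar. In particular $\Aut(F, \Q)$ is finite.

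We call $(x, y) \in \Z^2 \times \Z^2$ {\it exceptional for $(F, G)$} if $F(x) = G(y) \neq 0$ and there is no $\tau \in \Isom(G \to F, \Q)$ with $y = \tau x$.

\begin{lemma}
\label{few}
Let $F, G \in \Bin(d, \Z)$. The number of pairs $(x, y)$ with $\vert x \vert, \vert y \vert \leq T$ which are exceptional for $(F, G)$ is $O(T^{1.93})$.
\end{lemma}

\begin{proof}
The surface $F(x) = G(y)$ is non-singular, because both discriminants are non-zero. We have $4/3 + 16/(9d) \leq 52/27 < 1.93$. Summing the bound of Lemma \ref{HB} over the greatest common divisor $k$ of the four coordinates, we find $\ll \sum_{k \leq T} (T/k)^{1.93} \ll T^{1.93}$ pairs lying on no line of the surface.

Now let $(x, y)$ be an exceptional pair on a line, that is, in a two-dimensional subspace $W \subseteq \C^2 \times \C^2$ on which the equation holds identically. Suppose that $W$ contains a vector $(0, y_0)$ with $y_0 \neq 0$. Then $G(y_0) = 0 \neq G(y)$, so $y$ and $y_0$ are linearly independent, and $G(sy + ty_0) = s^d F(x)$ for all $s, t \in \C$. This contradicts $\disc G \neq 0$. Hence $W$ is the graph of a linear map $\tau$ with $G \circ \tau = F$, and $\tau$ is invertible since $\disc F \neq 0$.

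Thus $y = \tau x$, where $\tau$ belongs to the finite set $\Isom(G \to F, \C)$ and is not rational. For such a $\tau$, the vectors $x \in \Z^2$ with $\tau x \in \Z^2$ cannot span $\Q^2$. So each $\tau$ accounts for $O(T)$ pairs.
\end{proof}

\begin{prop}
\label{cover}
Let $F, G \in \Bin(d, \Q)$ satisfy $F(\Z^2) \subseteq G(\Z^2)$. Then for every $a \in \Z^2$ there is $\tau \in \Isom(G \to F, \Q)$ such that $\tau a \in \Z^2$.
\end{prop}

\begin{proof}
After multiplying $F$ and $G$ by the same positive integer, we may assume that they have integer coefficients. Choose an integer $q \geq 1$ such that $q\tau$ is integral for all $\tau \in \Isom(G \to F, \Q)$. Choose $c \geq 1$ such that $\vert F(x) \vert \leq c \vert x \vert^d$ for all $x$. For large $B$, put
$$
Z = cB^d, \qquad T = Z^{1.01/d}, \qquad \text{so that } B \leq T \ll B^{1.01}.
$$
There are $\gg B^2$ vectors $x \equiv a \bmod q$ with $\vert x \vert \leq B$. Discard the $O(B)$ of them with $F(x) = 0$. Discard also those for which some $(x, y)$ with $\vert y \vert \leq T$ is exceptional for $(F, F)$ or for $(F, G)$. By Lemma \ref{few}, these number $O(T^{1.93}) = O(B^{1.95})$. The remaining set $\mathcal E$ therefore has $\gg B^2$ elements.

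Two elements of $\mathcal E$ at which $F$ has the same value lie in one orbit of $\Aut(F, \Q)$. So $F(\mathcal E)$ consists of $\gg B^2$ distinct non-zero integers of absolute value at most $Z$. Each of them is a value of $G$. By Lemma \ref{cusp} with $\theta = 1.01/d$, only $O(B^{1.99})$ of them are of the form $G(y)$ with $\vert y \vert > T$.

For large $B$ we thus find $x \in \mathcal E$ and $y \in \Z^2$ with $F(x) = G(y)$ and $\vert y \vert \leq T$. This pair is not exceptional, so $y = \tau x$ for some $\tau \in \Isom(G \to F, \Q)$. Finally $\tau a = y + \tau(a - x)$ lies in $\Z^2$, because $a - x \in q\Z^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Let $F_1$ and $F_2$ be as in the theorem.

\subsection{The choice of coordinates}
\begin{step}
\label{step1}
There are a form $F \in \Bin(d, \Q)$ and integer matrices $\gamma_1, \gamma_2$ with $F_i = F \circ \gamma_i$ such that $A := \Aut(F, \Q)$ is contained in $\GLZ$, and such that the sets $A\gamma_1 \Z^2$ and $A\gamma_2 \Z^2$ are equal and generate the group $\Z^2$.
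\end{step}

\begin{proof}
Proposition \ref{cover} shows that $F_2 = F_1 \circ \rho$ for some $\rho \in \GLQ$. With $A_1 = \Aut(F_1, \Q)$, we have
$$
\Isom(F_2 \to F_1, \Q) = \rho^{-1} A_1 \quad \text{and} \quad \Isom(F_1 \to F_2, \Q) = A_1 \rho.
$$
Applied in both directions, the proposition therefore gives $\Z^2 \subseteq A_1 \rho \Z^2$ and $\rho \Z^2 \subseteq A_1 \Z^2$. Hence
$$
A_1 \Z^2 = A_1 \rho \Z^2.
$$
Since $A_1$ is finite, this set generates a finitely generated subgroup of $\Q^2$ of rank $2$. Write this subgroup as $\delta \Z^2$ with $\delta \in \GLQ$. It is stable under $A_1$, and it contains $\Z^2$ and $\rho \Z^2$. We take $F = F_1 \circ \delta$, $\gamma_1 = \delta^{-1}$ and $\gamma_2 = \delta^{-1} \rho$, so that $A = \delta^{-1} A_1 \delta$.
\end{proof}

\begin{step}
\label{step2}
The form $F$ can be chosen so that, for some integers $n_1, n_2 \geq 1$,
$$
F_i \sim_{\GLZ} F(n_i X, Y) \quad (i = 1, 2) \qquad \textup{and} \qquad A\Lambda_{n_1} = A\Lambda_{n_2}.
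$$
\end{step}

\begin{proof}
If a prime $p$ divided all the entries of $\gamma_1$, then $A\gamma_1 \Z^2$ would lie in $p\Z^2$ and would not generate $\Z^2$. So these entries are coprime, and the Smith normal form of $\gamma_1$ shows that $\gamma_1 \Z^2$ contains a primitive vector $u$. By Step \ref{step1}, $u \in \sigma \gamma_2 \Z^2$ for some $\sigma \in A$. Replacing $\gamma_2$ by $\sigma \gamma_2$ changes neither $F \circ \gamma_2$ nor $A\gamma_2 \Z^2$, so we may assume that $u$ lies in both lattices $\gamma_i \Z^2$.

Replacing $F$ by $F \circ \alpha$ and $\gamma_i$ by $\alpha^{-1} \gamma_i$ for a suitable $\alpha \in \GLZ$, we may also assume that $u = (0, 1)$. By Lemma \ref{basic}(i), we then have $\gamma_i \Z^2 = \Lambda_{n_i}$ with $n_i = \vert \det \gamma_i \vert$. This means that $\gamma_i \in \diag(n_i, 1) \, \GLZ$.
\end{proof}

\subsection{Comparing $n_1$ and $n_2$}
Since $F_1$ and $F_2$ are inequivalent, we have $n_1 \neq n_2$. The theorem is symmetric in the two forms, so we assume that $n_1 < n_2$ and prove its first alternative. Write $n := n_1$.

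\begin{step}
\label{step3}
We have $n_2 = 2n$, and $n$ is odd.
\end{step}

\begin{proof}
By Lemma \ref{divides}, $n_2$ divides $2n$. As $n_2 > n$, we get $n_2 = 2n$, and so
\begin{equation}
\label{double}
A\Lambda_n = A\Lambda_{2n}.
\end{equation}
Suppose that $n$ is even. Applying Lemma \ref{basic}(ii) with $m = 2$ to both sides of \eqref{double}, we obtain $A\Lambda_{n/2} = A\Lambda_n$. Thus $A\Lambda_{n/2} = A\Lambda_{2n}$, and Lemma \ref{divides} gives $2n \mid n$, which is false.
\end{proof}

\subsection{The automorphisms of order $3$}
\begin{step}
\label{step4}
The order of the group $H := \{\sigma \in A : \sigma \Lambda_n = \Lambda_n\}$ is divisible by $3$.
\end{step}

\begin{proof}
Because $n$ is odd, the vectors $(0, 1)$, $(n, 1)$ and $(n, 2)$ of $\Lambda_n$ are primitive and represent the three non-zero classes of $(\Z/2\Z)^2$. Let $v$ be one of them. By \eqref{double}, we can write $v = \sigma w$ with $\sigma \in A$ and $w \in \Lambda_{2n}$. The lattices $\sigma \Lambda_n$ and $\Lambda_n$ both contain $v$, so $\sigma \in H$ by Lemma \ref{basic}(i). The vector $w$ is primitive and its first coordinate is even, so $w \equiv (0, 1) \bmod 2$. Hence the orbit of $(0, 1) \bmod 2$ under $H$ consists of all three non-zero classes, and $3$ divides $\vert H \vert$.
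\end{proof}

We can now conclude. Put $\gamma = \diag(n, 1)$ and
$$
G_1(X, Y) := F(nX, Y), \qquad G_2(X, Y) := F(2nX, Y) = G_1^\dag(X, Y).
$$
By Steps \ref{step2} and \ref{step3}, we have $G_i \sim_{\GLZ} F_i$. By Step \ref{step4}, $H$ has a subgroup of order $3$, and by Lemma \ref{finite}(ii) it is the only one in $A$. So $3$ divides $\vert A \vert$, and every $\sigma \in A$ with $\sigma^3 = {\rm id}$ lies in $H$. Finally $\Aut(G_1, \Q) = \gamma^{-1} A \gamma$, and $\gamma^{-1} H \gamma \subseteq \GLZ$ because $H$ stabilizes $\Lambda_n = \gamma \Z^2$. Thus $G_1$ satisfies \eqref{star}, and Theorem \ref{main} follows. \qed

\end{document}
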